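\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),ref=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1:} #2.\ }

\title{A proof of the multicolor Tur\'an conjecture for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can $k$ graphs on the same $n$ vertices have in total, if no copy of $H$ can be formed by taking its edges from distinct graphs? Keevash, Saks, Sudakov, and Verstra\"ete conjectured in 2004 that, for color-critical $H$ and large $n$, the maximum is attained either by $e(H)-1$ complete graphs or by $k$ identical Tur\'an graphs. We prove this conjecture for every color-critical graph and every $k\ge e(H)$.

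The proof gives an upper bound for all non-bipartite graphs, and we characterize when it is attained. This yields exact results for many graphs that are not color-critical, including all complete multipartite graphs with at least three parts. For these graphs we also determine, up to a constant factor, how large $k$ can be in terms of $n$ before the extremal construction changes. This answers, up to that factor, a question of Chakraborti, Kim, Lee, Liu, and Seo.
\end{abstract}

\section{Introduction}

Many theorems of extremal graph theory have a colorful counterpart, in which one is given several graphs on one vertex set and looks for a subgraph using at most one edge from each. The colorful versions of Mantel's theorem \cite{ADGMS} and of Dirac's theorem \cite{JK} are two examples in which every graph of the collection is assumed to be dense. In the problem studied here, which was introduced by Keevash, Saks, Sudakov, and Verstra\"ete \cite{KSSV}, only the total number of edges is prescribed.

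A multigraph is \emph{simply $k$-colored} if it is given as the sum of $k$ simple graphs, its \emph{colors}. A copy of a graph $H$ in it is \emph{multicolored} if no two of its edges have the same color. The \emph{$k$-color Tur\'an number} $\ex_k(n,H)$ is the largest number of edges in a simply $k$-colored multigraph on $n$ vertices with no multicolored $H$, and the multigraphs attaining it are called \emph{extremal}. The problem is trivial for $k<e(H)$.

A graph is \emph{$r$-color-critical} if its chromatic number is $r$ and drops when a suitable edge is deleted. Let $T_{r-1}(n)$ be the balanced complete $(r-1)$-partite graph on $n$ vertices, and let $t_{r-1}(n)$ be its number of edges. Simonovits \cite{Sim} showed that, for large $n$, this is the only largest graph avoiding a given $r$-color-critical graph $H$. So $k$ identical copies of $T_{r-1}(n)$ are one candidate for the extremal multigraph. Another is $e(H)-1$ copies of $K_n$. It was proved in \cite{KSSV} that one of the two always wins when $H$ is a clique and $n$ is large, and the following was proposed.

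\begin{conjecture}[{\cite[Conjecture~1.3]{KSSV}}]\label{conj}
Let $r\ge3$ and let $H$ be an $r$-color-critical graph with $h$ edges. There is $n_0=n_0(H)$ such that for all $n\ge n_0$ and $k\ge h$,
\[
\ex_k(n,H)=\begin{cases}(h-1)\binom n2&\text{if }k<\frac{r-1}{r-2}(h-1),\\[2pt] k\cdot t_{r-1}(n)&\text{if }k\ge\frac{r-1}{r-2}(h-1).\end{cases}
\]
In the first case an extremal multigraph has exactly $h-1$ nonempty colors, all equal to $K_n$. In the second case all its colors are the same copy of $T_{r-1}(n)$.
\end{conjecture}

The case $r=3$ was settled in \cite{KSSV}. Chakraborti, Kim, Lee, Liu, and Seo \cite{CKLLS} settled $r=4$. For $r\ge5$ they proved the conjecture for graphs whose edges are spread almost evenly between the classes of a suitable coloring, and hence for almost all $r$-color-critical graphs. Li, Ma, and Zheng \cite{LMZ} then proved it for all $H$ with $r\ge5$ when $k\ge2\frac{r-1}{r}(h-1)$, and in a slightly larger range. They also treated $h\le k\le h+\lfloor r/2\rfloor-1$. For large $r$ and $h$, this leaves open nearly all values of $k$ between $h$ and $2h$, including those at which the extremal multigraph is predicted to change. We prove the whole conjecture.

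\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for every $r\ge3$.
\end{theorem}

Our method is not restricted to color-critical graphs. Let $H$ be any graph with $h$ edges and chromatic number $r\ge3$. Let $m=m(H)$ be the least number of edges between two color classes, over all proper $r$-colorings of $H$. Thus $m=1$ exactly when $H$ is color-critical. For $k\ge h$, let $B_k(n)$ consist of $m-1$ copies of $K_n$ and $k-m+1$ identical copies of $T_{r-1}(n)$. Put
\[
k^*=m-1+\frac{r-1}{r-2}(h-m),\qquad
A_k(n)=\begin{cases}(h-1)K_n&\text{if }k<k^*,\\ B_k(n)&\text{if }k\ge k^*.\end{cases}
\]
Given a vertex partition, call an edge \emph{internal} if its ends lie in the same class. Merging two color classes gives a partition of $V(H)$ into $r-1$ classes with $m$ internal edges. We say that $H$ is \emph{tight} if every partition into $r-1$ classes has at least $m$ internal edges. Color-critical graphs, disjoint unions of $r$-color-critical graphs, and complete $r$-partite graphs are all tight.

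\begin{theorem}\label{thm:general}
Let $H$ be a graph with $h$ edges and chromatic number $r\ge3$, let $k\ge h$, and let $n\ge n_0(H,k)$. Then
\[
\ex_k(n,H)\le e(A_k(n))=\max\Bigl\{(h-1)\tbinom n2,\ (m-1)\tbinom n2+(k-m+1)t_{r-1}(n)\Bigr\}.
\]
Equality holds if and only if $k<k^*$ or $H$ is tight. In that case every extremal multigraph is isomorphic to $A_k(n)$ once the colors are ignored.
\end{theorem}

An asymptotic version of this formula, for $k\ge k^*$ and tight graphs with evenly spread edges, is indicated in the concluding remarks of \cite{CKLLS}. When $m\ge2$, the number $n_0$ has to depend on $k$, and it is asked there for which $k$ and $n$ the multigraph $B_k(n)$ is extremal. We answer this up to a constant factor. Call a tight graph $H$ \emph{detachable} if it has a partition into $r-1$ classes with exactly $m$ internal edges, one of which is vertex-disjoint from the others. Put $g(n)=\ex(n,H)-t_{r-1}(n)$, which is positive when $m\ge2$ and $n$ is large, and put
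\[
\kappa(n)=\begin{cases}n^2/g(n)&\text{if $H$ is detachable},\\ n^2/(n+g(n))&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:range}
Let $H$ be a tight graph with chromatic number $r\ge3$ that is not color-critical. There are $c_1,c_2>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item If $k^*\le k\le c_1\kappa(n)$, then $\ex_k(n,H)=e(B_k(n))$, and every extremal multigraph is isomorphic to $B_k(n)$ once the colors are ignored.
\item If $k\ge c_2\kappa(n)$, then $\ex_k(n,H)>e(B_k(n))$.
\end{enumerate}
\end{theorem}

For instance, $g(n)=\Theta(n^{3/2})$ for the octahedron $K_{2,2,2}$ \cite{ESi}, so in this case the change occurs when $k$ has order $\sqrt n$.

As in \cite{CKLLS,LMZ}, the main task is to place the color classes of $H$ on a suitable $r$-vertex multigraph. Those papers do so by explicit edge orderings and by graph packing. We place the classes at random, and show that one inequality on the average multiplicity suffices, provided that very small multiplicities occur only on the pair that receives the $m$ special edges. Cheng, Gerbner, and Zhang \cite{CGZ} recently used an average over random embeddings for the case $k=h$. The main new step here is Lemma~\ref{lem:key}, which controls the small multiplicities by starting from an $(r-1)$-vertex multigraph of largest total weight. The regularity lemma is not needed.

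\paragraph{Organization.}
Section~\ref{sec:constr} treats the constructions, and Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:patterns} contains the results on $r$-vertex multigraphs. In Section~\ref{sec:stab} we turn them into a stability theorem, from which Theorems~\ref{thm:main} and~\ref{thm:general} are deduced in Section~\ref{sec:proofs}. The proof of Theorem~\ref{thm:range} is completed in Section~\ref{sec:range}.

\section{Constructions}\label{sec:constr}

The multigraph $(h-1)K_n$ has too few nonempty colors to contain a multicolored $H$. If $H$ is tight, then $B_k(n)$ contains none either: any copy of $H$ has at least $m$ edges inside the parts of $T_{r-1}(n)$, where only $m-1$ colors occur.

We check the examples of tight graphs given above. A disjoint union of $t$ graphs that are $r$-color-critical has $m\le t$, and every partition into $r-1$ classes has an internal edge in each of the $t$ graphs. A complete $r$-partite graph whose two smallest parts have sizes $s_1$ and $s_2$ has $m\le s_1s_2$. Given a partition into $r-1$ classes, pick one vertex at random from each of the $r$ parts. The resulting clique always has an internal edge, and it contains any given edge with probability at most $1/(s_1s_2)$. So there are at least $s_1s_2$ internal edges.

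\begin{proof}[Proof of Theorem~\ref{thm:range}(2)]
Take $c_2=4m$. We have $e(B_k(n))<kt_{r-1}(n)+mn^2$, while $k$ identical copies of a largest $H$-free graph have $kt_{r-1}(n)+kg(n)$ edges. So we are done if $kg(n)\ge mn^2$. This holds if $H$ is detachable or $g(n)\ge n$.

In the remaining case $\kappa(n)>n/2$, so $k>2mn$. Take two vertices $u,v$ in the same part of $B_k(n)$. Delete all edges between $\{u,v\}$ and the rest of this part, and give $uv$ all $k$ colors. This increases the number of edges. A multicolored $H$ in the new multigraph would have at most $m-1$ internal edges other than $uv$, none of them meeting $uv$. By tightness it would use $uv$ and have exactly $m$ internal edges. This is impossible, as $H$ is not detachable.
\end{proof}

\section{Preliminaries and necessary tools}\label{sec:prelim}

\subsection{Notation}
From now on $H$ is a fixed graph with $a$ vertices, $h$ edges, and chromatic number $r\ge3$, and we write $q=r-1$. Fix a proper coloring of $H$ with classes $C_0,\dots,C_q$ such that the set $F$ of edges between $C_0$ and $C_1$ has size $m$. Every two classes are joined by at least one edge.

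We write $w(uv)$ for the multiplicity of a pair in a multigraph. Edges and degrees are counted with multiplicity, and $\delta(G)$ is the minimum degree. For $k\ge h$ put
\[
\rho=\rho(k)=\max\bigl\{h-1,\ m-1+(1-1/q)(k-m+1)\bigr\}.
\]
The first term is the maximum if $k\le k^*$, and the second is the maximum if $k\ge k^*$. Since $t_q(n)-t_q(n-1)=n-\lceil n/q\rceil\ge(1-1/q)(n-1)$, with strict inequality for $n=2$, we have
\begin{equation}\label{eq:turan}
e(A_k(n))-e(A_k(n-1))\ge\rho(n-1)\qquad\text{and}\qquad t_q(n)>(1-1/q)\tbinom n2\qquad(n\ge2).
\end{equation}
In particular, for large $n$ the multigraph $A_k(n)$ is the larger of $(h-1)K_n$ and $B_k(n)$.

\subsection{The condition for embedding a multicolored graph}
Following \cite{KSSV,CKLLS}, we work with multiplicities rather than colors.

\begin{definition}
A \emph{graded copy} of $H$ in a multigraph $G$ is an injection $V(H)\to V(G)$ for which the edges of $H$ can be listed as $e_1,\dots,e_h$ so that the image of $e_i$ has multiplicity at least $i$ for every $i$. We call $G$ \emph{$k$-admissible} if all its multiplicities are at most $k$ and it has no graded copy of $H$.
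\end{definition}

In a simply $k$-colored multigraph, we can give distinct colors to the edges of a graded copy greedily in the order $e_1,\dots,e_h$. Hence \emph{a simply $k$-colored multigraph with no multicolored $H$ is $k$-admissible}. We will often use that a copy of $H$ is graded in each of the following situations.
\begin{enumerate}[label=(G\arabic*),ref=(G\arabic*)]
\item\label{G1} All edges have multiplicity at least $h-1$, and one has multiplicity at least $h$.
\item\label{G2} Some $m$ edges have multiplicity at least $m-1$, one of them has multiplicity at least $m$, and the other $h-m$ edges have multiplicity at least $h$.
\end{enumerate}

\subsection{Two standard facts}
By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, for fixed $s$ an $n$-vertex graph with no $K_{s,s}$ has $o(n^2)$ edges. We also use the following observation.

\begin{proposition}\label{prop:sample}
Let $\gamma>0$ be fixed, and suppose that $o(n^2)$ pairs of an $n$-element set are marked. If $n$ is large, then from any disjoint subsets of size at least $\gamma n$ we can choose $a$ elements each so that no two chosen elements form a marked pair.
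\end{proposition}
\begin{proof}
Choose the elements uniformly at random. A given pair is chosen with probability at most $(a/\gamma n)^2$, so the expected number of chosen marked pairs is $o(1)$.
\end{proof}

\section{Multigraphs on \texorpdfstring{$r$}{r} vertices}\label{sec:patterns}

Fix $k\ge h$. A \emph{pattern} is a multigraph with at most $q+1$ vertices and all multiplicities at most $k$. The \emph{blow-up} $P[s]$ of a pattern $P$ is obtained by replacing each vertex with an independent set of $s$ copies. A pattern $P$ is \emph{forbidden} if $P[a]$ has a graded copy of $H$. If $P$ has vertex set $[t]$ and $y\in\{0,\dots,k\}^t$, then $P+y$ is obtained by adding a vertex joined to each $j\in[t]$ with multiplicity $y_j$.

It is convenient to rescale multiplicities. Let
\[
L=\max\Bigl\{k-m+1,\ \frac{q}{q-1}(h-m)\Bigr\}\quad\text{and}\quad D=\frac Lq,\qquad\text{so that}\qquad L-D=\rho-m+1\ge h-m.
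\]
The \emph{deficiency} of a multiplicity $t\in\{0,\dots,k\}$ is
\[
\varphi(t)=\min\Bigl\{q,\ \frac{L+m-1-t}{D}\Bigr\}=\min\Bigl\{q,\ 1+\frac{\rho-t}{D}\Bigr\}.
\]
It lies in $[0,q]$, and
\begin{equation}\label{eq:phi}
\varphi(t)<q\iff t\ge m,\qquad \varphi(t)<1\iff t>\rho,\qquad \varphi(t)=0\iff t=k\ge k^*.
\end{equation}
Also, a random multiplicity with mean at least $\rho$ has mean deficiency at most $1$. We write $\varphi(uv)$ for $\varphi(w(uv))$, and $\varphi(P)$ for the sum of the deficiencies of all pairs of $P$. A pair is \emph{weak} if its deficiency is larger than $q-1$.

\begin{lemma}\label{lem:average}
A pattern $P$ on $q+1$ vertices is forbidden in each of the following cases.
\begin{enumerate}
\item No pair is weak and $\varphi(P)<\binom{q+1}2$.
\item There is a pair $uv$ with $\varphi(uv)<q$ such that no other pair is weak, the pairs with exactly one end in $\{u,v\}$ have total deficiency less than $2(q-1)$, and $\varphi(P-u-v)\le\binom{q-1}2$.
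\end{enumerate}
\end{lemma}
\begin{proof}
Take a uniformly random bijection $\pi\colon\{0,\dots,q\}\to V(P)$, conditioned in case (2) on $\{\pi(0),\pi(1)\}=\{u,v\}$. Map $H$ injectively into $P[a]$ by sending $C_i$ to copies of $\pi(i)$, and identify edges of $H$ with their images.

In case (1), every edge of $H$ has expected deficiency less than $1$. In case (2), the edges with exactly one end in $C_0\cup C_1$ have expected deficiency less than $1$, and there is at least one such edge. The edges with no end in $C_0\cup C_1$ have expected deficiency at most $1$. So in both cases we can fix $\pi$ with
\begin{equation}\label{eq:avg}
\sum_{e\in E(H)\setminus F}\varphi(e)<h-m.
\end{equation}

The edges of $F$ have deficiency less than $q$, so they have multiplicity at least $m$. List the other edges as $f_1,\dots,f_{h-m}$ in nondecreasing order of multiplicity. None of them is weak, so
\[
w(f_i)-m+1=L-D\varphi(f_i)\ge D.
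\]
Suppose that $w(f_i)-m+1\le i$ for some $i$. Then $D\le i\le h-m\le L-D$, and $D\varphi(f_j)\ge L-i$ for all $j\le i$. By the concavity of $x(L-x)$,
\[
D\sum_{j\le i}\varphi(f_j)\ge i(L-i)\ge D(L-D)\ge D(h-m),
\]
contradicting \eqref{eq:avg}. Hence $w(f_i)\ge m+i$ for every $i$. Listing $F$ first and then $f_1,\dots,f_{h-m}$ shows that the copy is graded.
\end{proof}

The next lemma is the core of the proof. We will apply it with $Y$ recording how a random vertex of the host multigraph is joined to a blow-up of $P$. By a \emph{value} of a random vector we mean one taken with positive probability.

\begin{lemma}\label{lem:key}
Let $P$ be a pattern on $[q]$ with $\varphi(P)<\binom q2$. Let $Y$ be a random vector in $\{0,\dots,k\}^q$ with $\EE Y_j\ge\rho$ for all $j$. Suppose that for every value $y$ of $Y$, the pattern $P+y$ is not forbidden, and each of its induced $q$-vertex subpatterns has total deficiency at least $\varphi(P)$. Then $\varphi(P)=0$.
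\end{lemma}
\begin{proof}
Let $X_j=\varphi(Y_j)$, so that $\EE X_j\le1$. Let $d_j=\sum_{i\ne j}\varphi(ij)$ be the total deficiency at the vertex $j$ of $P$. Replacing $j$ by the new vertex does not decrease the total deficiency, so every value $x$ of $X$ satisfies
\begin{equation}\label{eq:swap}
\sum_{i\ne j}x_i\ge d_j\qquad\text{for all }j\in[q].
\end{equation}
Taking expectations gives $d_j\le q-1$. In particular, $P$ has no weak pair. Put
\[
\sigma=\binom q2-\varphi(P)=\frac12\sum_{j=1}^q(q-1-d_j)>0.
\]
Call $j$ \emph{exceptional} if $\varphi(P-j)>\binom{q-1}2$. As $\varphi(P-j)=\varphi(P)-d_j$, this is equivalent to $q-1-d_j>\sigma$. The numbers $q-1-d_i$ are nonnegative and have sum $2\sigma$. Hence at most one index is exceptional, and if $j$ is exceptional, then $d_j<d_i$ for all $i\neq j$.

Let $\xi(x)=\sum_jx_j-q$, and note that $\EE\,\xi(X)\le0$. Every value $x$ of $X$, coming from a value $y$ of $Y$, has the following properties.
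\begin{enumerate}[(a)]
\item If $x_j\le q-1$ for all $j$, then $\xi(x)\ge\sigma$.
\item For every $j$ we have $\xi(x)\ge d_j+x_j-q$.
\item If $q-1<x_j<q$ and $j$ is not exceptional, then $\xi(x)>q-2$.
\end{enumerate}
Indeed, (a) follows from Lemma~\ref{lem:average}(1), since $\varphi(P+y)=\binom{q+1}2+\xi(x)-\sigma$. Property (b) is \eqref{eq:swap}. If (c) failed, then $\sum_{i\ne j}x_i<q-1$. The pair formed by $j$ and the new vertex would then be the only weak pair of $P+y$, and $d_j+\sum_{i\ne j}x_i<2(q-1)$. So $P+y$ would be forbidden by Lemma~\ref{lem:average}(2).

\case{1}{No index is exceptional}
By (a)--(c), every value $x$ has $\xi(x)\ge0$, and equality requires an index $j$ with $x_j=q$ and $d_j=0$. Since $\EE\,\xi(X)\le0$, equality always holds. So there is always an index $j$ with $X_j=q$ and $d_j=0$. By Markov's inequality $\PP(X_j=q)\le1/q$ for each $j$, so all $q$ indices must occur in this role. Thus $d_j=0$ for all $j$, that is, $\varphi(P)=0$.

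\case{2}{Some index, say $1$, is exceptional}
We derive a contradiction. Note that $q\ge3$, since $\varphi(P-1)=0$ when $q=2$. If $d_1\ge1$, then $d_j\ge1$ for all $j$, and (a) and (b) show that $\xi(X)$ is always positive. Hence $\eta=1-d_1$ lies in $(0,1]$, and
\[
\sigma\ge\frac{q-1-d_1}2=\frac{q-2+\eta}2\ge\eta.
\]
Let $J=\{j\ne1:d_j<1\}$. If $q=3$, then $J$ is empty, because $d_2,d_3\ge\varphi(P-1)>1$. If $q\ge4$, then $|J|\le1$, since otherwise $\sigma>\frac32(q-2)\ge q-1$ and the index $1$ would not be exceptional.

Let $E_1$ be the event that $X_1>q-1$, and let $E_2$ be the event that $X_j=q$ for some $j\in J$. Markov's inequality gives $\PP(E_1)<1/(q-1)$ and $\PP(E_2)\le|J|/q$. By (b), we have $\xi(X)\ge-\eta$ on $E_1$ and $\xi(X)\ge0$ on $E_2$. If neither event occurs, then one of the following holds:
\begin{itemize}
\item all coordinates are at most $q-1$, and $\xi(X)\ge\sigma\ge\eta$ by (a);
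\item $X_j=q$ for some $j\notin J\cup\{1\}$, and $\xi(X)\ge d_j\ge1\ge\eta$ by (b);
\item $q-1<X_j<q$ for some $j\ne1$, and $\xi(X)>q-2\ge\eta$ by (c).
\end{itemize}
Therefore
\[
\EE\,\xi(X)\ge\eta\bigl(1-2\PP(E_1)-\PP(E_2)\bigr)>\eta\Bigl(1-\frac2{q-1}-\frac{|J|}q\Bigr).
\]
The right-hand side is $0$ for $q=3$ and at least $\eta/12$ for $q\ge4$. This contradicts $\EE\,\xi(X)\le0$.
\end{proof}

By \eqref{eq:phi}, the conclusion $\varphi(P)=0$ means that $k\ge k^*$ and $P=kK_q$. In this case $q\rho=(q-1)k+m-1$. Call a vector $y\in\{0,\dots,k\}^q$ \emph{standard} if one coordinate equals $m-1$ and all others equal $k$. Note that
\begin{equation}\label{eq:standard}
\text{if $\textstyle\sum_jy_j\ge q\rho$ and $y$ is not standard, then $y_j\ge m$ for all $j$.}
\end{equation}

\begin{lemma}\label{lem:standard}
Let $k\ge k^*$ and $\sum_jy_j\ge q\rho$. If $y$ is not standard, then $kK_q+y$ is forbidden.
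\end{lemma}
\begin{proof}
The pairs of $kK_q$ have deficiency $0$, and $\sum_j\varphi(y_j)\le q<\binom{q+1}2$. If no pair is weak, apply Lemma~\ref{lem:average}(1). Otherwise, a weak pair has deficiency less than $q$ by \eqref{eq:standard}, and all other pairs together have deficiency less than $1$. So Lemma~\ref{lem:average}(2) applies.
\end{proof}

\section{Stability under a minimum degree condition}\label{sec:stab}

\begin{theorem}\label{thm:stab}
For every $k\ge h$ there are $\varepsilon_0>0$ and $n_0$ such that every $k$-admissible multigraph $G$ with $n\ge n_0$ vertices and $\delta(G)\ge(\rho-\varepsilon_0)n$ satisfies one of the following.
\begin{enumerate}
\item We have $k\le k^*$, and all multiplicities of $G$ are at most $h-1$.
\item We have $k\ge k^*$, and $V(G)$ has a partition into $q$ parts such that all pairs inside the parts have multiplicity at most $m-1$.
\end{enumerate}
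\end{theorem}

\begin{proof}
Suppose not. Then for infinitely many $n$ there is a $k$-admissible multigraph $G_n$ on $n$ vertices with $\delta(G_n)\ge(\rho-o(1))n$ that satisfies neither (1) nor (2). All asymptotic notation refers to this sequence and is uniform over the vertices. Fix $\gamma=1/(10q^2k)$.

Say that $G_n$ \emph{contains} $P[s]$ if it has disjoint $s$-sets $U_i$, $i\in V(P)$, such that every pair between $U_i$ and $U_j$ has at least the multiplicity of $ij$ in $P$. There are finitely many patterns. After passing to a subsequence, we may therefore assume that for each pattern $P$, the largest such $s$ either tends to infinity or is bounded. In the first case we call $P$ \emph{persistent}. Fix $s_0$ such that no $G_n$ contains $P[s_0]$ for a pattern $P$ that is not persistent. Subpatterns of persistent patterns are persistent, and no persistent pattern is forbidden.

We extend persistent patterns by the pigeonhole argument of Erd\H{o}s and Stone \cite{ESt}. Let $P$ be a persistent pattern on $[t]$ with $t\le q$. Choose $s=s(n)\to\infty$ with $s\le\log\log n$ such that $G_n$ contains $P[s]$, on sets $U_1,\dots,U_t$ with union $U$. For $v\notin U$, let $b_j(v)$ be the average of the $s$ multiplicities $w(uv)$ with $u\in U_j$, and let $y_j(v)$ be the $s_0$-th largest of them.

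\begin{claim}\label{cl:extend}
We have $b_j(v)\le y_j(v)+o(1)$, and the average of $b_j(v)$ over $v\notin U$ is at least $\rho-o(1)$. The pattern $P+y(v)$ is persistent for all but $o(n)$ vertices $v$. Consequently, there is a random vector $Y$ with $\EE Y_j\ge\rho$ for all $j$ such that $P+y$ is persistent for every value $y$ of $Y$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:extend}]
Clearly $b_j(v)\le y_j(v)+ks_0/s$ and $\sum_{v\notin U}b_j(v)\ge\delta(G_n)-kts$. For each $v$ and $j$, record $s_0$ vertices of $U_j$ joined to $v$ with multiplicity at least $y_j(v)$. If $s_02^{ts}$ vertices have the same vector $y$, then $s_0$ of them have the same record. Then $G_n$ contains $(P+y)[s_0]$, so $P+y$ is persistent. Hence $P+y(v)$ is persistent for all but at most $(k+1)^ts_02^{ts}=o(n)$ vertices.

Choose $v$ uniformly among the vertices for which $P+y(v)$ is persistent. Then $\EE\,y_j(v)\ge\rho-o(1)$. The distributions of $y(v)$ live on a fixed finite set, so they have a limit point as $n\to\infty$. We take it as the distribution of $Y$.
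\end{proof}

\case{1}{No persistent $2$-vertex pattern has multiplicity larger than $\rho$}
The pairs of multiplicity larger than $\rho$ form a graph with no $K_{s_0,s_0}$, so there are $o(n^2)$ of them. Since $e(G_n)\ge(\rho-o(1))\binom n2$ and multiplicities are integers, all but $o(n^2)$ pairs have multiplicity exactly $\rho$. By Proposition~\ref{prop:sample}, every set of at least $\gamma n$ vertices contains an $a$-set all of whose pairs have multiplicity $\rho$. Thus $\rho$ is an integer less than $h$. So $\rho=h-1$ and $k\le k^*$.

No vertex $v$ has $\gamma n$ neighbors of multiplicity at least $h$. Otherwise $v$, together with such an $a$-set among these neighbors, would give a graded copy by \ref{G1}. By the degree condition, each vertex is therefore joined with multiplicity less than $h-1$ to at most $(k\gamma+o(1))n$ vertices. Now suppose that $w(uv)\ge h$ for some pair $uv$. At least $n/2$ vertices are joined to both $u$ and $v$ with multiplicity at least $h-1$, and an $a$-set among them again gives a graded copy by \ref{G1}. So $G_n$ satisfies (1), a contradiction.

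\case{2}{Some persistent $2$-vertex pattern has multiplicity larger than $\rho$}
This pattern has deficiency less than $1$. Suppose that $P$ is a persistent pattern on $t<q$ vertices with $\varphi(P)<\binom t2$. The vector $Y$ of Claim~\ref{cl:extend} has a value $y$ with $\sum_j\varphi(y_j)\le t$, and then $P+y$ is persistent with $\varphi(P+y)<\binom{t+1}2$. By induction, some persistent $q$-vertex pattern has total deficiency less than $\binom q2$.

Let $P$ be a persistent $q$-vertex pattern with $\varphi(P)$ as small as possible. Then $P$ and the vector $Y$ of Claim~\ref{cl:extend} satisfy the assumptions of Lemma~\ref{lem:key}. Hence $k\ge k^*$ and $P=kK_q$. It remains to spread this structure to all of $G_n$, first approximately and then exactly.

\medskip\noindent\emph{The approximate structure.}
Take $U_j$, $b_j$, and $y_j$ as above for $P=kK_q$. By Claim~\ref{cl:extend} and Lemma~\ref{lem:standard}, all but $o(n)$ vertices $v$ satisfy $\sum_jy_j(v)\le q\rho$, with equality only if $y(v)$ is standard. For these vertices $\sum_jb_j(v)\le q\rho+o(1)$. The sum $\sum_jb_j(v)$ is bounded and has average at least $q\rho-o(1)$, so it equals $q\rho+o(1)$ for all but $o(n)$ vertices. As $q\rho$ is an integer, it follows that for all but $o(n)$ vertices $v$, the vector $y(v)$ is standard and $b_j(v)=y_j(v)+o(1)$ for every $j$. Let $V_i'$ be the set of these vertices with $y_i(v)=m-1$.

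A vertex of $V_i'$ is joined with multiplicity $k$ to all but $o(s)$ vertices of each $U_j$ with $j\ne i$. Suppose that $V_i'$ contains a $K_{a,a}$ whose pairs have multiplicity at least $m$. Map $C_0$ and $C_1$ to its two sides. Map $C_2,\dots,C_q$ into different sets $U_j$ with $j\ne i$, using vertices joined to the whole $K_{a,a}$ with multiplicity $k$. This copy is graded by \ref{G2}. So no such $K_{a,a}$ exists, and only $o(n^2)$ pairs inside $V_i'$ have multiplicity at least $m$.

Extend $V_1',\dots,V_q'$ arbitrarily to a partition $V_1,\dots,V_q$ of $V(G_n)$. Then
\[
(\rho-o(1))\binom n2\le e(G_n)\le(m-1)\binom n2+(k-m+1)\sum_{i<j}|V_i||V_j|+o(n^2).
\]
The right-hand side is at most $(\rho+o(1))\binom n2$. Hence $|V_i|=n/q+o(n)$ for every $i$, and all but $o(n^2)$ pairs are \emph{typical}, meaning that they have multiplicity $m-1$ if they lie inside a part and multiplicity $k$ otherwise.

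\medskip\noindent\emph{The exact structure.}
For an arbitrary vertex $v$, let $z_j(v)$ be the largest $z$ such that at least $\gamma n$ vertices of $V_j\setminus\{v\}$ are joined to $v$ with multiplicity at least $z$. The degree of $v$ is at most $\frac nq\sum_jz_j(v)+(qk\gamma+o(1))n$. Since $q^2k\gamma<1$, integrality gives $\sum_jz_j(v)\ge q\rho$.

Suppose that $z=z(v)$ is not standard, and assume that $z_1$ is its smallest coordinate. Then $z_1\ge m$ by \eqref{eq:standard}. Since $\sum_j(k-z_j)\le k-m+1$, we have $z_j\ge(k+m-1)/2$ for $j\ge2$. By Proposition~\ref{prop:sample}, there are $a$-sets $W_j\subseteq V_j\setminus\{v\}$ such that $v$ is joined to each vertex of $W_j$ with multiplicity at least $z_j$, and all pairs in $\bigcup_jW_j$ are typical.

We now argue as in \cite[Lemma~3.8]{CKLLS}. Any edge of $F$ has an end $x$ that lies in $p\le(h-m)/2$ edges outside $F$. Map $x$ to $v$, the rest of $C_0\cup C_1$ into $W_1$, and $C_j$ into $W_j$ for $j\ge2$. The edges of $F$ get multiplicity at least $m-1$, and those at $x$ get multiplicity at least $m$. The other $p$ edges at $x$ get multiplicity at least $\lceil(h+m-1)/2\rceil\ge m+p$. All remaining edges get multiplicity $k$. Listed in this order, the edges form a graded copy, a contradiction.

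So $z(v)$ is standard for every $v$. Let $i(v)$ be the index of its coordinate $m-1$. Say that a vertex $u\in V_j\setminus\{v\}$ is \emph{bad} for $v$ if $w(uv)<z_j(v)$. Fewer than $\gamma n$ vertices of $V_{i(v)}$ are joined to $v$ with multiplicity at least $m$. Hence, by the degree condition, at most $(k\gamma+o(1))n$ vertices are bad for $v$.

Suppose that distinct vertices $u,v$ satisfy $i(u)=i(v)=i$ and $w(uv)\ge m$. Each part has at least $\gamma n$ other vertices that are bad for neither $u$ nor $v$. Choose $a$-sets $W_j\subseteq V_j$ among them with all pairs in $\bigcup_jW_j$ typical. Map an edge of $F$ to $uv$, the rest of $C_0\cup C_1$ into $W_i$, and $C_2,\dots,C_q$ into the other sets $W_j$, one class to each. This copy is graded by \ref{G2}, a contradiction. Thus the partition of $V(G_n)$ according to $i(v)$ satisfies (2), which is the final contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proofs}

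We remove the minimum degree condition by deleting vertices, as in \cite{KSSV,CKLLS}.

\begin{lemma}\label{lem:exact}
Let $k\ge h$ and $n\ge n_0(H,k)$. If $G$ is a $k$-admissible multigraph on $n$ vertices with $e(G)\ge e(A_k(n))$, then $G$ is isomorphic to $A_k(n)$.
\end{lemma}
\begin{proof}
While the current multigraph has $n'\ge2$ vertices and a vertex of degree less than $e(A_k(n'))-e(A_k(n'-1))$, delete that vertex. Let $G'$ be the final multigraph and $n'$ its order. Then
\[
e(G')\ge e(A_k(n'))+n-n'.
\]
In particular $k\binom{n'}2\ge n-n'$, so $n'$ is large. By \eqref{eq:turan}, Theorem~\ref{thm:stab} applies to $G'$. If $k=k^*$, its first alternative is impossible, because $e(B_k(n'))>(h-1)\binom{n'}2$ by \eqref{eq:turan}. So the first alternative holds if $k<k^*$, and the second holds if $k\ge k^*$. In both cases $e(G')\le e(A_k(n'))$, with equality only if $G'$ is isomorphic to $A_k(n')$. Hence $n'=n$, and the lemma follows.
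\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:exact} gives the upper bound, and shows that only multigraphs isomorphic to $A_k(n)$ can attain it. By Section~\ref{sec:constr}, it is attained if $k<k^*$ or $H$ is tight. If $k\ge k^*$ and $H$ is not tight, then $H$ has a partition into $q$ classes with at most $m-1$ internal edges. Listing these edges first gives a graded copy of $H$ in $B_k(n)$. So $B_k(n)$ is not $k$-admissible, and the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $m=1$, the graph $H$ is tight, and $k^*=\frac{r-1}{r-2}(h-1)$. Let $k_1=\lceil k^*\rceil\ge h$. Take $n$ large enough for Theorem~\ref{thm:general} to hold for all $k$ with $h\le k\le k_1$. This condition depends only on $H$. For these $k$ it remains to identify the colors of an extremal multigraph $G$.

If $k<k^*$, then every pair has exactly $h-1$ colors. Suppose that these sets of colors are not all equal. Then they differ on two pairs with a common vertex. As $H$ has two adjacent edges, some copy of $H$ uses both pairs. Each edge of this copy has $h-1$ colors, and at least $h$ colors appear on the copy. By Hall's theorem it can be multicolored, a contradiction. So $G$ has exactly $h-1$ nonempty colors, all complete.

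If $k=k_1$, then $G$ has multiplicity $k$ on the edges of a Tur\'an graph and $0$ elsewhere. So all its colors equal this Tur\'an graph.

Finally, let $k>k_1$ and let $G$ have no multicolored $H$. By the previous case, any $k_1$ of its colors have at most $k_1t_q(n)$ edges in total, with equality only if they are the same copy of $T_q(n)$. Averaging over all choices of $k_1$ colors gives $e(G)\le kt_q(n)$. Since $k_1\ge2$, equality holds only if all $k$ colors are the same copy of $T_q(n)$.
\end{proof}

\section{A growing number of colors}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}(1)]
Let $k_0=\lfloor k^*\rfloor+1\ge h$ and $\rho=\rho(k_0)$. By Theorem~\ref{thm:general} we may assume that $k>k_0$. Choose constants
\[
0<c_1\ll\varepsilon\ll\eta\ll1/k_0,\,1/a,
\]
each small enough in terms of those to its right, such that $2\varepsilon$ is less than the constant $\varepsilon_0$ of Theorem~\ref{thm:stab} for $k_0$. Implicit constants in $O(\cdot)$ depend only on $H$. Let $G$ be a $k$-admissible multigraph on $n$ vertices with $e(G)\ge e(B_k(n))$. It suffices to show that $G$ is isomorphic to $B_k(n)$.

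Let $G_0$ have multiplicities $\min\{w(uv),k_0\}$, and let $\Gamma$ be the graph of the pairs with $w(uv)\ge k_0$. Then $G_0$ is $k_0$-admissible and $\Gamma$ is $H$-free. By Lemma~\ref{lem:exact}, the number $\Delta=e(B_{k_0}(n))-e(G_0)$ is nonnegative. From $e(G)\le e(G_0)+(k-k_0)e(\Gamma)$ we get
\begin{equation}\label{eq:Delta}
\Delta\le(k-k_0)\bigl(e(\Gamma)-t_q(n)\bigr)\le kg(n)\le c_1n^2.
\end{equation}
We will prove that
\begin{equation}\label{eq:goal}
e(\Gamma)-t_q(n)\le O\Bigl(\frac{\Delta}{\varepsilon\kappa(n)}\Bigr).
\end{equation}
Together with the first inequality in \eqref{eq:Delta}, this gives $\Delta\le O(c_1/\varepsilon)\Delta$, so $\Delta=0$. Then $G_0$ is isomorphic to $B_{k_0}(n)$ by Lemma~\ref{lem:exact}. Hence $G$ is contained in a copy of $B_k(n)$, and so equals it.

Starting from $G_0$, repeatedly delete a vertex of degree less than $\rho(n'-1)-\varepsilon n$, where $n'$ is the current order. By \eqref{eq:turan}, each deletion decreases the difference between $e(B_{k_0}(n'))$ and the current number of edges by more than $\varepsilon n$. By Lemma~\ref{lem:exact}, this difference is nonnegative as long as $n'\ge n/2$. So the process stops after deleting a set $S$ with
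\begin{equation}\label{eq:S}
|S|\le\frac{\Delta}{\varepsilon n}\le\varepsilon n.
\end{equation}
As $k_0>k^*$, Theorem~\ref{thm:stab} gives a partition $V_1,\dots,V_q$ of $V(G)\setminus S$ with all multiplicities inside the parts at most $m-1$. The minimum degree of $G_0-S$ forces $|V_i|\le n/q+O(\varepsilon n)$ for each $i$, and hence $|V_i|=n/q+O(\varepsilon n)$.

Call a pair of $G_0-S$ \emph{typical} if it has multiplicity $m-1$ and lies inside a part, or has multiplicity $k_0$ and joins two parts. By the minimum degree again, each vertex of $G_0-S$ lies in only $O(\varepsilon n)$ pairs that are not typical. Therefore, given at most $a$ vertices outside $S$ and a set of at least $\eta n$ vertices outside $S$, we can find a new vertex in that set forming typical pairs with all the given ones. Below, ``greedily'' refers to repeating this step. For $v\in S$, let $N_j(v)$ be the set of its $\Gamma$-neighbors in $V_j$.

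\begin{claim}\label{cl:nbr}
If $v\in S$ and $|N_j(v)|\ge\eta n$ for all $j\ne i$, then $|N_i(v)|<a$. If moreover $H$ is detachable, then $N_i(v)$ is empty.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:nbr}]
Suppose that $|N_i(v)|\ge a$. Let $x\in C_0$ be an end of an edge of $F$. Map $x$ to $v$ and $C_1$ into $N_i(v)$. Then greedily map $C_0\setminus\{x\}$ into $V_i$, and $C_2,\dots,C_q$ into different sets $N_j(v)$ with $j\ne i$. This copy is graded by \ref{G2}.

If $H$ is detachable, take a partition into $q$ classes with $m$ internal edges, one of which, $xy$, is disjoint from the others. If $u\in N_i(v)$, map $x$ to $v$ and $y$ to $u$. Greedily map the rest of their class into $V_i$, and the other classes into different sets $N_j(v)$ with $j\ne i$. This copy is also graded by \ref{G2}.
\end{proof}

For $i\in[q]$, let $S_i$ be the set of $v\in S$ with $|V_j\setminus N_j(v)|\le\eta n$ for all $j\ne i$. These sets are disjoint by Claim~\ref{cl:nbr}. Let $S_0$ be the rest of $S$. A vertex $v\in S_0$ either has $|N_j(v)|<\eta n$ for two indices $j$, or, by the claim, has fewer than $a$ neighbors in one part and more than $\eta n$ non-neighbors in another. In both cases its degree in $\Gamma$ is at most $(1-1/q-\eta/2)n$. On the other hand, $t_q(n)-t_q(n-|S_0|)\ge|S_0|(1-1/q-\varepsilon)n$. Since each $V_i$ is independent in $\Gamma$, considering the partition of $\Gamma-S_0$ into the sets $V_i\cup S_i$ gives
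\begin{equation}\label{eq:excess}
e(\Gamma)-t_q(n)\le e(\Gamma-S_0)-t_q(n-|S_0|)\le\sum_{i=1}^q\Bigl(e(\Gamma[S_i])+\sum_{v\in S_i}|N_i(v)|\Bigr).
\end{equation}

\case{1}{$H$ is detachable}
The graph $\Gamma[S_i]$ has no edge. Otherwise we could map $xy$ to such an edge and continue as in the proof of Claim~\ref{cl:nbr}, using the common $\Gamma$-neighborhoods of its ends in the parts $V_j$ with $j\ne i$. So the right-hand side of \eqref{eq:excess} is $0$, and \eqref{eq:goal} holds.

\case{2}{$H$ is not detachable}
Let $\mathcal M$ be the family of the graphs $H[Z]$ with $\chi(H-Z)\le q-1$; this is a form of the decomposition family of Simonovits. Fix $i$ with $S_i\neq\emptyset$, and let $R=\Gamma[S_i]$. Then $R$ contains no member of $\mathcal M$, since such a member would extend greedily to a copy of $H$ in $\Gamma$ using the parts $V_j$ with $j\ne i$.

For each $M\in\mathcal M$ separately, embed the components of $M$ disjointly into $R$, one after another, until this fails. Let $T$ be the set of all vertices used, so $|T|\le a2^a$. Every $M\in\mathcal M$ has a component that is not a subgraph of $R-T$. If $R-T$ has a vertex, this component has an edge. So placing disjoint copies of $R-T$ inside one part of $T_q(n)$ gives an $H$-free graph. There is room for at least $n/(2q|S_i|)$ copies, and therefore $e(R-T)\le2q|S_i|g(n)/n$. Hence
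\[
e(\Gamma[S_i])\le|S_i|\bigl(a2^a+2qg(n)/n\bigr).
\]
By \eqref{eq:excess}, Claim~\ref{cl:nbr}, and \eqref{eq:S},
\[
e(\Gamma)-t_q(n)\le O\Bigl(|S|\,\frac{n+g(n)}n\Bigr)\le O\Bigl(\frac{\Delta}{\varepsilon}\cdot\frac{n+g(n)}{n^2}\Bigr),
\]
which is \eqref{eq:goal}.
\end{proof}

\section{Concluding remarks}

For fixed $k$ and large $n$, Theorem~\ref{thm:general} determines $\ex_k(n,H)$ for every non-bipartite graph $H$, except when $H$ is not tight and $k\ge k^*$. In that case we only obtain an upper bound, and it is not attained. The answer should then depend on how the internal edges of a partition of $H$ can be distributed among the classes, and it would be interesting to find it even asymptotically.

The compactness argument in Section~\ref{sec:stab} gives no explicit value of $n_0(H)$. It is natural to ask how much larger this threshold has to be than the corresponding threshold in Simonovits's theorem.

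\end{document}
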